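# Form factors of conserved currents in the SU(N) principal chiral field and chiral Gross-Neveu models

Claude

*Autonomous unpublished manuscript*

**Abstract.** All multi-particle form factors of the stress-energy tensor, the Noether currents and the higher-spin conserved currents of the SU(N)×SU(N) principal chiral field model are constructed for every finite $N$, as convergent hypergeometric series. They are derived from a solution of the replica form factor equations. The same construction applies to the chiral Gross-Neveu model, where it shows that the stress-energy tensor is generated by the angular Hamiltonian.

## 1 Introduction

A local operator $O$ of a massive two-dimensional field theory is specified by its form factors
$$F_{a_1\dots a_n}(\theta_1,\dots,\theta_n)=\langle vac|O(0)|\theta_1,\dots,\theta_n\rangle^{in}_{a_1\dots a_n}.$$
In an integrable theory they obey a closed system of functional equations [1,2], and Lukyanov showed how to solve it by traces of free field vertex operators [3]. Britton and Frolov carried out this programme for the SU(N) chiral Gross-Neveu (GN) model [4]. They proposed operators generating the currents and tested them on two-particle states. They left open which operator generates the stress-energy tensor, and how to treat the principal chiral field (PCF) model.

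In the GN model the form factors of the currents and of the stress-energy tensor are available by other methods [2,5,6]. Much less is known in the PCF model. The case $N=2$ was solved by Smirnov [7], see also [8], and the case $N=\infty$ was studied in [9,10]. Frolov found a free field representation for finite $N$ and an integral representation for a family of exponential fields, whose identification was left open [11]. For the conserved currents at finite $N\ge3$, the only result we know of is the two-particle form factor of the Noether current [10].

The aim of this paper is to obtain these form factors for all $N$ and any number of particles. We first replace the period $2\pi i$ of the form factor equations by $2\pi i\nu$, and solve the resulting replica equations explicitly in both models. We then prove that the solution vanishes at $\nu=1$. Its $\nu$-derivative there is a scalar potential $\mathcal B$, from which all the conserved currents follow by algebraic operations.

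Several ingredients are borrowed. The replica equations are due to Niedermaier [12] and to Cardy, Castro-Alvaredo and Doyon [13], and Pillin studied them for the SU(2) Thirring model [14]. Our building blocks are the Jackson integrals of Tarasov and Varchenko [15]. A bilinear ansatz for the PCF model was used for $N=2$ in [7]. That the Yangian relates the stress-energy tensor to the current was observed by LeClair and Smirnov [17].

Section 2 fixes the S-matrices and the equations. Section 3 introduces the series. Section 4 solves the replica equations and takes the limit $\nu\to1$, and section 5 constructs the local operators. The longer derivations are given in the appendices.

## 2 Generalities

### 2.1 The S-matrices

Let $V=\mathbb C^N$ with $N\ge2$, $h=2\pi i/N$ and $\theta_{ij}=\theta_i-\theta_j$. An elementary particle carries the representation $V$ in the GN model and $V\otimes V$ in the PCF model. With the permutation $\mathbb P$ of flavours included, the S-matrices are [4,11,18]
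$$\check S^{GN}=S\,\check R,\qquad \check S^{PCF}=S\,\check R\otimes\check R,\qquad \check R(\theta)=\frac{\theta\,\mathbb P-h}{\theta-h}.$$
The scalar factor is $S(\theta)=\exp\big(-2i\int_0^\infty\frac{dt}{t}f(t)\sin\theta t\big)$, where
$$f^{GN}=e^{\pi t/N}\,\frac{\sinh\frac{(N-1)\pi t}{N}}{\sinh\pi t},\qquad f^{PCF}=(1-e^{-2\pi t/N})\,f^{GN}.\tag{2.1}$$
The pole at $\theta=h$ produces bound states of ranks $r=2,\dots,N-1$. The antiparticle of a rank-$r$ particle has rank $N-r$.

### 2.2 Form factor equations

Since all particles are bound states of elementary ones, it suffices to give the form factors $F_n$ of $n$ elementary particles. For our operators $n=Nm$. The first three equations are as follows.

**(I)** $F_n(\dots,\theta_{j+1},\theta_j,\dots)=\check S_{j,j+1}(\theta_j-\theta_{j+1})\,F_n(\dots,\theta_j,\theta_{j+1},\dots)$.

**(II)** $F_{a_1\dots a_n}(\theta_1,\dots,\theta_n+2\pi i\nu)=\varsigma\,F_{a_na_1\dots a_{n-1}}(\theta_n,\theta_1,\dots,\theta_{n-1})$. Here $\varsigma=1$ in the PCF model, and $\varsigma=(-1)^{(N-1)m}$ in the GN model [5].

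**(III)** In the region $0\le{\rm Im}\,\theta_{ji}\le2\pi\nu$, $i<j$, the only singularities are simple poles at $\theta_{ji}=h$ and $\theta_{ji}=2\pi i\nu-h$.

An $r$-string with centre $\beta$ is the set $\theta_c=\beta+(c-\frac{r+1}2)h$, $c=1,\dots,r$. The residue on it is the coefficient of $\prod_c(\theta_{c+1}-\theta_c-h)^{-1}$. Divided by the fusion constant, this residue is the form factor with a rank-$r$ particle. The bound state equations then hold by construction, and (I) and (II) are inherited.

Let the last $N$ particles form an $r$-string with centre $\beta$, followed by an $(N-r)$-string with centre $\beta'$. Put $u=\beta'-\beta-i\pi$. Equations (II) and (I) give
$$F_n(\dots,\beta,\beta')=\mathcal S\,F_n(\dots,\beta'-2\pi i\nu,\beta),\tag{2.2}$$
where $\mathcal S$ consists of a sign, a permutation and the S-matrices of the last particle with the spectators. Let $C$ be the charge conjugation tensor. It is proportional to $\mathcal E=\epsilon$ in the GN model and to $\mathcal E=\epsilon\otimes\epsilon$ in the PCF model, where $\epsilon\in V^{\otimes N}$ is totally antisymmetric.

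A local operator obeys (I)–(III) with $\nu=1$, together with

**(IV)** ${\rm Res}_{u=0}F_n=i(1-\mathcal S)\,F_{n-N}\otimes C$.

Crossing turns $\mathcal S$ into the product of S-matrices in the usual form of this axiom. For $\nu\ne1$ the replica equations [12,13] have instead

**(IV′)** ${\rm Res}_{u=0}F_n=i\,F_{n-N}\otimes C$, with $F_0=1$.

For integer $\nu$ they describe the branch-point twist field divided by its expectation value. For every $r$, (IV′) concerns the residue on one $N$-string, and it reads
$${\rm Res}\,F_n=\gamma\,F_{n-N}\otimes\mathcal E.\tag{2.3}$$
The constant $\gamma\neq0$ is fixed by the fusion constants and by $C$. Its value plays no role below.

## 3 Hypergeometric series

### 3.1 Definition

We use the notation
$$x_j=\frac{\theta_j}{2\pi i\nu},\qquad \eta=\frac1{N\nu},\qquad s(x)=\sin\pi x,$$
and $[i<j]$ equals 1 if $i<j$ and 0 otherwise. The parameter $\nu$ lies in a complex neighbourhood of $[1,\infty)$. Identities are derived for generic $\eta$ and extended by analyticity.

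A *colouring* is a sequence $I\in\{1,\dots,N\}^n$ in which each value occurs $m$ times. Introduce $n_k=(N-k)m$ variables of *level* $k$ for $k=1,\dots,N-1$, and regard the $x_j$ as the variables of level 0. Define
$$\Phi=\prod_{(y,z)}\Gamma(y-z)\,\Gamma(z-y-\eta)\prod_{\{t,t'\}}\Delta(t-t'),\qquad \Delta(t)=\frac{t\,s(t)}{\pi\,\Gamma(1+t-\eta)\,\Gamma(1-t-\eta)}.\tag{3.1}$$
The first product runs over all pairs with $z$ one level above $y$. The second runs over pairs of the same positive level.

For a colouring $J$, label the level-$k$ variables $t^k_j$ by those $j$ for which $J_j>k$, with $t_j^0=x_j$. Put
$$g_J=\prod_{k=1}^{N-1}\ \prod_{i<j}(t_j^k-t_i^{k-1})\prod_{i>j}(t_j^k-t_i^{k-1}-\eta)\prod_{i<j}\frac{t_j^k-t_i^k-\eta}{t_j^k-t_i^k}.\tag{3.2}$$
The weight function is $w=\sum_J({\rm Sym}\,g_J)\,e_{J_1}\otimes\dots\otimes e_{J_n}$, where Sym sums over permutations within each positive level. It is a polynomial, and it satisfies [15,16]
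$$w(\dots,x_{j+1},x_j,\dots)=\check R_{j,j+1}(\theta_j-\theta_{j+1})\,w(\dots,x_j,x_{j+1},\dots).\tag{3.3}$$

Given a colouring $I$, place on each *line* $x_i+\mathbb Z$ one variable of every level $k<I_i$, at the points
$$x_i+d_i^k,\qquad 0=d_i^0\le d_i^1\le\dots\le d_i^{I_i-1}.$$
Let $[\Phi]$ be the value of $\Phi$ there, with each singular factor $\Gamma(-e)$ replaced by its residue $(-1)^e/e!$. Our basic functions are
$$\Psi_I(x)=\sum_d\,[\Phi]\,w\ \in V^{\otimes n}.\tag{3.4}$$
We also write $\Gamma_{ij}=\Gamma(x_{ij}-\eta+[i<j])$ and $\mathcal G=\prod_{i\ne j}\Gamma_{ij}$. For example, for $n=N=2$ the Gauss sum gives
$$\Psi_{21}=\frac{\Gamma(-\eta)\Gamma(2\eta)}{\Gamma(\eta)}\;\mathcal G\;\frac{s(x_{21}-\eta)}{s(x_{21})}\,(e_2\otimes e_1-e_1\otimes e_2).$$

### 3.2 Properties

The following facts are derived in appendices A–D.

**(a)** The series (3.4) converges absolutely and locally uniformly for $0<{\rm Re}\,\eta<1$, away from the hyperplanes $x_{ij}\in\mathbb Z$ and $x_{ij}-\eta\in\mathbb Z$. Its sum is an SU(N) singlet and depends only on the differences $x_{ij}$.

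**(b)** The $\Psi_I$ obey (3.3), and they obey (II) with $\varsigma=(-1)^{(N-1)m}$, provided $I$ is permuted along with the rapidities.

**(c)** The function $\Psi_I/\prod_{I_i>I_j}\Gamma_{ij}$ is holomorphic away from the hyperplanes $x_{ij}\in\mathbb Z$. At generic points of these hyperplanes both $\sum_I\Psi_I$ and $\Psi_I\prod_{I_i>I_j}s(x_{ij})$ are regular.

**(d)** Let the last $N$ particles form a string at $y_c=y+c\eta$, $c=1,\dots,N$. The residue of $\Psi_I$ on it vanishes unless $I=(I',1,2,\dots,N)$. In that case, with $v_{cj}=y_c-x_j$,
$${\rm Res}\,\Psi_I=\varkappa\prod_{j=1}^{n-N}\prod_{c=1}^{N-1}\Gamma(v_{cj})\,\Gamma(1-v_{c+1,j})\;\Psi_{I'}\otimes\epsilon.\tag{3.5}$$
The constant $\varkappa$ does not depend on $n$. It is holomorphic and non-zero for $0<{\rm Re}\,\eta<1/(N-1)$.

**(e)** Let $H$ be a sequence with $m+1$ entries $k$, with $m-1$ entries $k+1$, and with $m$ entries of every other colour. Let $H+i$ be obtained by raising $H_i=k$ to $k+1$. Then
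$$\sum_{i:\,H_i=k}\frac{\prod_{j\ne i,\ H_j=k}s(x_{ij}-\eta)}{\prod_{H_l=k+1}s(x_{il})}\;\Psi_{H+i}=0.\tag{3.6}$$

## 4 Replica form factors

### 4.1 The solution

For a kernel $f$ define
$$E[f](\theta)=\exp\int_0^\infty\frac{dt}{t}\,\frac{f(t)}{\sinh\pi\nu t}\,\big(1-\cos(\theta-i\pi\nu)t\big),$$
and let $\zeta=E[f]$ with $f$ from (2.1). Then $\zeta(\theta)=S(\theta)\zeta(-\theta)=\zeta(2\pi i\nu-\theta)$. In the strip $0\le{\rm Im}\,\theta\le2\pi\nu$ this function is regular, and it vanishes only at $0$ and $2\pi i\nu$. Put
$$K_I^{GN}=\Psi_I,\qquad K_I^{PCF}=\omega_I\,\Psi_I\otimes\Psi_I,\qquad \omega_I=\prod_{I_i>I_j}s(x_{ij})\,s(x_{ij}-\eta),\tag{4.1}$$
and $K=\sum_IK_I$. We claim that (I)–(III) and (IV′) are solved by
$$F_n=c_n\prod_{i<j}\zeta(\theta_{ji})\;K,\qquad c_n=\mathcal N^m z^{-n(m-1)/2},\tag{4.2}$$
with constants $\mathcal N$ and $z$ specified below.

Equations (I) and (II) follow from (b), because $\omega_I$ is periodic in each $x_j$ and invariant under simultaneous permutations of $I$ and $x$.

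To obtain (III) we show that $K/\mathcal G$ is entire. In the GN model this follows from (c). In the PCF model the factor $s(x_{ij}-\eta)$ reduces the double poles of $\Gamma_{ij}^2$ to simple ones, and by (c) the poles at $x_{ij}\in\mathbb Z$ are at most simple.

These last poles are absent. On $x_1=x_2$ we have $\check R(0)=1$, so the exchange relation makes the residue equal to minus itself. Any other hyperplane $x_{ij}\in\mathbb Z$ is carried to this one by exchanges and cyclic shifts, whose R-matrices are regular and invertible at its generic point. Thus $K/\mathcal G$ is holomorphic in $(x,\eta)$ outside codimension two, and hence everywhere. The poles of $\mathcal G$ in the physical region are exactly those listed in (III).

It remains to check (2.3). Malmstén's formula for $\log\Gamma$ gives
$$E[e^{bt}](\theta)\propto\frac1{\Gamma\big(\frac{\theta-ib}{2\pi i\nu}\big)\,\Gamma\big(1-\frac{\theta+ib}{2\pi i\nu}\big)}.\tag{4.3}$$
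Taking the product of $E[f]$ over an $r$-string multiplies the kernel by $\sinh\frac{r\pi t}N/\sinh\frac{\pi t}N$, up to an overall constant. By (2.1), the product of $\zeta$ over an $N$-string is therefore a product of $E[e^{\pi t/N}]$ over an $(N-1)$-string in the GN model. In the PCF model it is the same product of $E[e^{\pi t/N}-e^{-\pi t/N}]$. Hence, with $v_c=v+c\eta$, the quantities
$$z^{GN}=\prod_{c=1}^N\zeta(2\pi i\nu v_c)\prod_{c=1}^{N-1}\Gamma(v_c)\Gamma(1-v_{c+1}),$$
$$z^{PCF}=\prod_{c=1}^N\zeta(2\pi i\nu v_c)\prod_{c=1}^{N-1}\Gamma(v_c)^2\,\Gamma(1-v_{c+1})^2\,s(v_c)\,s(v_{c+1})$$
do not depend on $v$. Evaluating them on the string centred at $i\pi\nu$ shows that they are finite and non-zero, also at $\nu=1$.

Now apply (3.5). In the PCF model, the factors of $\omega_I$ which link a spectator $j$ to the string multiply to $\prod_{c=1}^{N-1}s(v_{cj})s(v_{c+1,j})$, whatever the colour of $j$. The factors of $\omega_I$ inside the string reduce each double pole to a simple one. So in both models every spectator contributes exactly the factor $z$. Equation (2.3) then holds for all $n$ once $\mathcal N$ is fixed by the case $n=N$. By (d), $\mathcal N$ is also holomorphic and non-zero at $\nu=1$.

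### 4.2 The limit ν → 1

Let $Y_c=\sum_{I_i=c}e^{2\pi ix_i}$ and $K[Y]=\sum_IY\,K_I$. In appendix E we deduce from (3.6) that, in both models,
$$K[Y_{k+1}]=e^{2\pi i\eta}\,K[Y_k],\qquad k=1,\dots,N-1.\tag{4.4}$$
The sum $\sum_cY_c$ does not depend on $I$, so
$$\Big(\sum_je^{\theta_j/\nu}\Big)K=\frac{1-e^{2\pi i/\nu}}{1-e^{2\pi i\eta}}\;K[Y_1].$$
Therefore **$F_n$ vanishes at $\nu=1$ for all $n>0$**. The potential $\mathcal B_n=\frac1{2\pi}\partial_\nu F_n|_{\nu=1}$ is given by
$$\boxed{\ \mathcal B_n=\frac{i\,c_n}{1-e^{2\pi i/N}}\ \frac{\prod_{i<j}\zeta(\theta_{ji})}{\sum_je^{\theta_j}}\ \sum_I\Big(\sum_{I_i=1}e^{\theta_i}\Big)K_I\ }\tag{4.5}$$
with everything evaluated at $\nu=1$. Since $F_n$ vanishes there, $\mathcal B_n$ inherits (I)–(III). In particular, the denominator in (4.5) produces no pole. For $N=2$ the two poles in (III) merge, and their order is determined next.

Put $\delta=2\pi i(\nu-1)$. Near $u=\delta=0$ the only poles of the fused form factor are at $u=0$ and $u=\delta$. By (IV′) and (2.2),
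$$F_n=\frac{i\,F_{n-N}\otimes C}{u}-\frac{i\,\mathcal S\,(F_{n-N}\otimes C)}{u-\delta}+\text{holomorphic in }(u,\nu),$$
where $\mathcal S$ is evaluated at $u=\delta$. For $n>N$ both numerators vanish at $\nu=1$, and differentiation shows that $\mathcal B_n$ has a simple pole obeying (IV). For $n=N$ we have $\mathcal SC=C$, and differentiation gives
$$\mathcal B_N=\frac{C}{u^2}+O(1).\tag{4.6}$$
Finally, for real rapidities $\mathcal B_n$ is bounded by a polynomial in the $|\theta_{ij}|$, as shown in appendix A.

In the GN model these formulae have a simple free field meaning. At $\nu=1$, $\zeta$ and the factors (A.1) of $\Phi g_J$ are the contractions $G_{00}$, $G_{j,j+1}$ and $G_{jj}$ of [4], up to constants and shifts of the variables. Thus (4.2) represents the normalised trace ${\rm Tr}[e^{2\pi i\nu\mathbb K}A(\theta_n)\cdots A(\theta_1)]$ of their vertex operators, evaluated by residues, and
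$$\mathcal B_n=i\,\langle\langle\,\mathbb K\,A(\theta_n)\cdots A(\theta_1)\rangle\rangle.$$
In this sense the operator sought in [4] is the angular Hamiltonian $\mathbb K$. None of our derivations relies on the trace.

## 5 Local operators

### 5.1 The stress-energy tensor and higher spins

Let $P^\mu$ be the total momentum, $\tilde P=(P^1,P^0)$, and $Q_\sigma=\sum_je^{\sigma\theta_j}$ for an integer $\sigma\not\equiv0\bmod N$. Define
$$T^{\mu\lambda}=\tilde P^\mu\tilde P^\lambda\,\mathcal B,\qquad J_\sigma^\mu=\frac1\sigma\,\tilde P^\mu Q_\sigma\,\mathcal B.\tag{5.1}$$
The multipliers are symmetric and periodic, and an $N$-string contributes nothing to them. They therefore preserve (I)–(III), and they preserve (IV) for $n>N$.

For $n=N$ let $p^\mu$ and $q_\sigma$ be the momentum and the charge of the particle with rapidity $\beta$. Then
$$\tilde P^\mu=-u\,p^\mu+O(u^2),\qquad Q_\sigma=-\sigma u\,q_\sigma+O(u^2).$$
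The double pole (4.6) cancels, so (IV) holds for $n=N$ as well. The values at $u=0$ are the diagonal matrix elements in states normalised to $2\pi\delta(\beta-\beta')$. For every rank they are
$$\langle\beta|T^{\mu\lambda}|\beta\rangle=p^\mu p^\lambda,\qquad\langle\beta|J^\mu_\sigma|\beta\rangle=p^\mu q_\sigma.$$
Both currents are conserved because $P_\mu\tilde P^\mu=0$, and $T$ is symmetric. Since $\mathcal B$ is boost invariant, the spins are those of the multipliers.

### 5.2 The Noether currents

For $X\in\mathfrak{sl}(N)$ consider the Yangian generator
$$\hat X=\sum_j\theta_jX_j-\frac h2\sum_{i<j}(X_i-X_j)\,\mathbb P_{ij}.$$
In the PCF model it acts on the left or on the right flavours. The corresponding current is
$$J_X^\mu=\tilde P^\mu\,\hat X\,\mathcal B.\tag{5.2}$$
Three properties of $\hat X$ are needed.

1. It intertwines $\check R$. This is a two-site identity, which follows from $\mathbb P_{12}(X_1-X_2)=-(X_1-X_2)\mathbb P_{12}$.

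2. It intertwines the cyclic shift (II) on singlets. The mismatch is $2\pi iX_n+h[X_n,\sum_{i<n}\mathbb P_{in}]$. Write $\sum_{i<n}\mathbb P_{in}=\sum_{a,b}(e_{ab})_nE_{ba}-N$, where $E_{ba}$ are the total generators. On a singlet the commutator then equals $-NX_n$, and the mismatch vanishes because $Nh=2\pi i$.

3. On an $N$-string, $\hat X(v\otimes\epsilon)=(\hat Xv)\otimes\epsilon$. The terms inside the string give a multiple of $\sum_cX_c\,\epsilon=0$. The terms linking it to a spectator $i$ give $[X_i,\sum_c\mathbb P_{ic}]$, which vanishes because $\sum_c\mathbb P_{ic}=1$ on $V\otimes\Lambda^NV$.

Since $\mathcal B$ is a singlet, the first two properties give (I) and (II), and they show that $\hat X$ intertwines $\mathcal S$. The third then gives (IV) for $n>N$. Equation (III) and boost invariance are preserved too.

For $n=N$ we have $\hat XC=uX'C$, where $X'$ acts on the second particle. Hence $J_X^\mu$ is regular at $u=0$, with value $-p^\mu X'C$. As $C$ is invariant, the one-particle matrix element is $p^\mu$ times the generator $X$ in the representation of the particle. The current is again conserved identically.

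### 5.3 Two-particle form factors

For $n=N$ the singlet is unique. Divide $K$ by $\mathcal G$ in the GN model, and by $\mathcal G^2\prod_{i\ne j}s(x_{ij}-\eta)$ in the PCF model. The quotient is entire and periodic, and it is polynomially bounded by (A.3). It is therefore a constant multiple of $\mathcal E$. Fusing $N-1$ particles and using (4.3) and (4.6), we find
$$\mathcal B^{PCF}=\frac{C}{u^2}\exp\int_0^\infty\frac{dt}{t}\,\frac{2\sinh^2\frac{\pi t}N}{\sinh^2\pi t}\,(1-\cos ut),$$
$$\mathcal B^{GN}=\frac{C}{2u\sinh\frac u2}\exp\int_0^\infty\frac{dt}{t}\,\frac{e^{\pi t/N}\sinh\frac{\pi t}N}{\sinh^2\pi t}\,(1-\cos ut).$$
The second exponential is the function $G_{0N}$ of [4], up to normalisation. Then (5.2) gives $J^\pm\propto e^{\pm(\beta+\beta')/2}G_{0N}$, which is the result obtained there.

The first exponential is the one found for the PCF current in [10], where the vector prefactor is written with the difference of the two momenta instead of $\tilde P^\mu$. For $N=2$ it is the O(4) minimal form factor of [1].

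## 6 Conclusion

Equations (4.5), (5.1) and (5.2) give the form factors of the stress-energy tensor, of the left and right currents and of the higher-spin currents of the PCF model, for every finite $N$ and all particle numbers. Equation (4.2) solves the replica equations in both models.

We have identified the operators by the usual bootstrap criteria: the form factor equations, spin, conservation, one-particle normalisation, and the absence of exponential growth beyond the explicit kinematical factors. We have not proved that these criteria determine the operators uniquely, nor that the resulting series for correlation functions converge. The comparison with earlier formulae was made only for two particles. It would be interesting to derive (4.1) from the free field representation of [11], and to treat the principal field itself in the same way.

## A Convergence and growth

Expand Sym in (3.4). Every variable $a$ then has a label $\ell(a)$, a line, and an integer coordinate $d(a)$ on that line. For $x_j$ itself, $\ell=j$ and $d=0$. Write $\langle a,b\rangle=a-b+[\ell(a)<\ell(b)]$. Then $\Phi g_J$ is the product of the factors
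$$(-1)^{[\ell(y)<\ell(z)]}\,\Gamma(\langle y,z\rangle)\,\Gamma(\langle z,y\rangle-\eta),\qquad \frac{s(t'-t)}{\pi\,\Gamma(\langle t,t'\rangle-\eta)\,\Gamma(\langle t',t\rangle-\eta)},\tag{A.1}$$
over the pairs in (3.1), where $\ell(t)<\ell(t')$. The sum may be extended over all integers $d$, since the residue vanishes at the added points.

**Convergence.** Merge the $x_j$ into one root vertex, and give it the charge $\lambda=-n\omega_1$, where $\omega_1$ is the highest weight of $V$. Give a level-$k$ variable the simple root $\alpha_k$ as its charge. The total charge is zero. Joining each variable to the one with the same label one level below defines a spanning tree $\mathcal T$. By Stirling's formula, each term is bounded by a constant times
$$\prod_{\{a,b\}}D_{ab}^{\,(\lambda_a,\lambda_b)\,{\rm Re}\,\eta}\prod_{\{a,b\}\in\mathcal T}D_{ab}^{-1},\qquad D_{ab}=1+|d(a)-d(b)|.\tag{A.2}$$
The same bound holds on small circles around the lattice points. We show that (A.2) is summable for any spanning tree.

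For $r=0,1,\dots$ join the vertices at distance less than $2^r$, and let $b_r$ be the number of resulting clusters. Up to a bounded factor, $D_{ab}$ equals 2 raised to the number of scales at which $a$ and $b$ are separated. There are $O(\prod_r2^{b_r-1})$ configurations with a given sequence of partitions. This factor is compensated by $\mathcal T$, which has at least $b_r-1$ edges between different clusters.

If $b_r>1$, every cluster carries a non-zero charge in the root lattice. The sum of scalar products between different clusters is then $-\frac12\sum|\lambda_{\rm cluster}|^2\le-2$. Configurations with $R$ such scales therefore contribute at most a polynomial in $R$ times $2^{-2R\,{\rm Re}\,\eta}$, and the sum converges.

**Growth.** Keep ${\rm Re}\,x_{ij}$ bounded, and stay a fixed distance from the singular hyperplanes. A factor of the first kind in (A.1) linking lines $i$ and $j$ contributes $e^{-\pi|{\rm Im}\,x_{ij}|}$. One of the second kind contributes $e^{2\pi|{\rm Im}\,x_{ij}|}$. All other dependence on $x$ is polynomially bounded.

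With $c=\min(I_i,I_j)$, there are $c-1$ factors of the second kind. There are $2c-2$ of the first kind if $I_i=I_j$, and $2c-1$ otherwise. Hence
$$|\Psi_I|\le{\rm poly}(|x_{ij}|)\prod_{I_i>I_j}e^{-\pi|{\rm Im}\,x_{ij}|}.\tag{A.3}$$

For real $\theta$, $|\zeta(\theta)|$ is bounded by a power times $e^{f(0)|\theta|/2\nu}$. In the PCF model $f(0)=0$, and the exponentials in (A.3) cancel against $\omega_I$. In the GN model $f(0)=1-1/N$. With $\varepsilon_c$ the weights of $V$, the total exponent is
$$\frac1{2\nu}\sum_{i<j}|\theta_{ij}|\,(\varepsilon_{I_i},\varepsilon_{I_j})=-\frac1{2\nu}\int d\theta\,\Big|\sum_{\theta_i<\theta}\varepsilon_{I_i}\Big|^2\le0.$$
So $F_n$ is polynomially bounded in both models. The maximum principle extends the bound to coinciding rapidities. Cauchy's formula on a circle about $\nu=1$ of radius of order $(1+\max|\theta_{ij}|)^{-1}$ extends it to $\mathcal B_n$.

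## B Symmetries and poles

**Exchange and cyclicity.** The exchange relation follows from (3.3), because $\Phi$ is symmetric in the $x_j$.

For cyclicity, increase by 1 all variables with the label $n$. This turns (A.1) into the factors for the ordering in which that label comes first, except for the explicit signs. If $J_n=c$, the number of signs which change is
$$\sum_{k=1}^{c-1}(n_{k-1}+n_k-2)+n_c\equiv n+m\pmod 2.$$
Since the sum runs over all integers $d$, this proves (b).

**The singlet property.** We use the standard total difference argument [5,15]. Let $J$ have $m+1$ entries $k$ and $m-1$ entries $k+1$, and add one variable $t$ of level $k$. Let $g^>$ and $g^<$ be $g_J$ times the factors which (3.2) assigns to $t$ when its label is larger, respectively smaller, than all the others.

Lower the label of $t$ past one particle $j$ at a time. Nothing changes if $J_j<k$. The change is $\eta\,g_{J+j}$ if $J_j=k$, and it is odd under $t\leftrightarrow t_j^k$ if $J_j>k$. Therefore
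$$\eta\,(E_{k,k+1}w)_J={\rm Sym}\,(g^>-g^<).$$
By (A.1), the shift $t\to t+1$ turns $\Phi g^>$ into $\Phi g^<$. There is no sign, since $n_{k-1}+n_{k+1}$ is even.

Insert a smooth symmetric cutoff at $|d|\sim R$ and sum by parts. The remainder contains a factor $O(1/R)$ supported at $|d(t)|\sim R$, which acts as a tree edge from $t$ to the root. It is thus a tail of the convergent sum of (A.2), and it tends to zero. Hence $\Psi_I$ is a highest weight vector of weight zero, that is, a singlet.

**Poles at $x_{ij}-\eta\in\mathbb Z$.** Put $\tau(a)=d(a)-\ell(a)/n$. For $a$ on line $i$ and $b$ on line $j$ we have $\langle a,b\rangle=x_{ij}+\lceil\tau(a)-\tau(b)\rceil$. In a non-zero term, $\tau$ does not decrease with the level along each line.

Let $a_k$ and $b_k$ be the level-$k$ variables on lines $i$ and $j$. The factors of (A.1) which are singular or vanish on our hyperplanes are
$$\frac{\prod_{k\ge0}\Gamma(\langle a_{k+1},b_k\rangle-\eta)}{\prod_{k\ge1}\Gamma(\langle a_k,b_k\rangle-\eta)},\tag{B.1}$$
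where the products run over the variables present.

- If $I_i\le I_j$, pair the numerator $k$ with the denominator $k+1$. Every ratio is a polynomial.
- If $I_i>I_j$, pair the numerator $k$ with the denominator $k$. Again every ratio is a polynomial, and the unpaired numerator $k=0$ is a polynomial times $\Gamma_{ij}$.

This proves the first part of (c) term by term. The maximum principle carries it to the sum.

**Poles at $x_{ij}\in\mathbb Z$.** Let $x^0$ be a generic point of such a hyperplane. Let $W$ be a polynomial in the exponentials $e^{2\pi it}$ of the variables, symmetric within each positive level, and let $W_I$ be its value at the lattice points of $I$.

Integrate $\Phi wW$ with each level-$k$ variable on a circle of radius $\rho_k$, centred at a point of $\bigcup_i(x_i^0+\mathbb Z)$. Take $\rho_1<\rho_2<\cdots$ small, and sum over the centres. By (A.2) the result is holomorphic near $x^0$.

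Now evaluate it by residues, starting from level 1. Two variables of the same level cannot sit on the same line, because $\Delta$ vanishes there. The result is a non-zero constant times $\sum_IW_I\Psi_I$.

The choice $W=1$ gives the regularity of $\sum_I\Psi_I$. For the last statement of (c), take
$$W=\prod_{k=1}^{N-1}\ \prod_{t\text{ of level }k}\ \prod_{I_j=k}(e^{2\pi it}-e^{2\pi ix_j}).$$
Then $W_{I'}=0$ unless $I'_j\le I_j$ for all $j$, which forces $I'=I$. Up to a non-vanishing factor, $W_I$ equals $\prod_{I_i>I_j}s(x_{ij})$.

## C The residue on an N-string

Number the string particles by $c=1,\dots,N$. By (c), a pole between each pair of neighbours requires their colours to be $1,2,\dots,N$ in this order.

After an exchange of two neighbours the corresponding pole is absent. Since $\check R(-h)=\frac12(1+\mathbb P)$, the residue is antisymmetric in the string indices. The same argument applies to shorter strings. It is therefore enough to compute the components in which $J$ equals $1,\dots,N$ on the string.

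For two neighbouring lines, (B.1) has a pole only if $\tau(a_1)\le\tau(b_0)$. Then $\tau(a_1)\le\tau(b_1)$, so the first denominator is singular, and the pole survives only if $\tau(a_2)\le\tau(b_1)$. Continuing in this way gives $\tau(a_{k+1})\le\tau(b_k)$ for all $k$.

Hence the level-$k$ variable on line $c$ has $d=0$ and a label between $c-k$ and $c$. The labels available at level $k$ exceed $k$ and must be distinct, so this label is $c$. Thus exactly one configuration of the string variables contributes, and in it all variables on line $c$ equal $y_c$. The remaining variables produce $\Psi_{I'}$.

Let $t$ be a remaining variable of level $k\ge1$, and put $v_c=y_c-t$. By (A.1), its factors with the string multiply to
$$\frac{\prod_{c=k}^N\Gamma(v_c)\Gamma(1-v_{c+1})\ \prod_{c=k+2}^N\big(-\Gamma(1-v_c)\Gamma(v_{c-1})\big)}{\prod_{c=k+1}^N\Gamma(v_c)\,\Gamma(1-v_c)\,\Gamma(v_{c-1})\,\Gamma(1-v_{c+1})}=(-1)^{N-k-1}.$$
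For $k=0$ only the second product in the numerator is present, and it gives the Gamma functions in (3.5). The signs cancel, because there are $(N-k)(m-1)$ remaining variables of level $k$.

Finally, the factors inside the string multiply to
$$\pm\,\Gamma(-\eta)^{N(N-1)/2}\prod_{a<c}\Gamma(1-y_c+y_a)\,\Gamma(y_c-y_a-\eta).$$
Its residue is finite and non-zero for $0<{\rm Re}\,\eta<1/(N-1)$. This proves (d).

## D The linear relations

Relations of this type are known for $\mathfrak{sl}(2)$, see [19]. To derive (3.6), fix a lattice point of $H$. It has $n_k-1$ variables of level $k$. Add a free variable $t$ of level $k$, and consider
$$G(t)=A(t)\,[\Phi]\,w,\qquad A(t)=\frac{\prod_{H_j=k}s(t-x_j-\eta)}{\prod_{H_l=k+1}s(t-x_l)}.$$
The function $A$ has period 1. On large circles avoiding the poles, the exponential factors in $G$ cancel line by line. The degree of $w$ in $t$ is less than $n_{k-1}+n_{k+1}$, so $G=O(|t|^{-1-2{\rm Re}\,\eta})$. The residues of $G$ therefore sum to zero.

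Sum this identity over the lattice points of $H$. The resulting series converges absolutely by (A.2). Let $y,t',z$ be the variables of levels $k-1,k,k+1$ on line $i$, when present. There are three cases.

1. **$H_i=k$.** The poles of $\Gamma(t-y-\eta)$ are cancelled by $A$. The poles of $\Gamma(y-t)$ give $-A(x_i)\Psi_{H+i}$.

2. **$H_i>k$ and $t\in x_i\pm\eta+\mathbb Z$.** The poles of $\Gamma(t-y-\eta)$ and $\Gamma(z-t-\eta)$ are cancelled by zeros of $\Delta(t-t')$, except when $(t',t)=(y,y+\eta)$ or $(t',t)=(z,z-\eta)$. At these points $w$ vanishes. In the first case the first two products in (3.2) vanish unless $\ell(t')\le\ell(y)\le\ell(t)$, and then the third product vanishes. The second case is the same with $\ell(t)\le\ell(z)\le\ell(t')$.

3. **$H_i>k$ and $t\in x_i+\mathbb Z$.** Two singular factors meet the zero of $\Delta(t-t')$. They are $\Gamma(y-t)$ and $\Gamma(t-z)$ if $H_i>k+1$, and $\Gamma(y-t)$ and $A$ if $H_i=k+1$. The resulting simple poles occupy exactly the range of positions allowed for $t'$. Each term equals $\Delta'(t-t')$ times an expression symmetric in $t$ and $t'$. Since $\Delta'$ is odd, these terms cancel in pairs.

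Only the first case contributes, and it gives (3.6).

## E The bilinear identity

Fix $k$, and fix the colours of all particles whose colour is neither $k$ nor $k+1$. Among the remaining $2m$ particles, let $L$ be those of colour $k+1$ and $\bar L$ the others. Up to a factor independent of $L$, $\omega_I$ equals
$$\omega_L=\prod_{l\in L,\ j\in\bar L}s(x_{lj})\,s(x_{lj}-\eta).$$
For an array $a$ indexed by $m$-subsets, and a periodic function $\varphi$, define
$$f_L(a,\varphi)=\sum_{i\in\bar L}\varphi(x_i)\,\frac{\prod_{j\in\bar L\setminus i}s(x_{ij}-\eta)}{\prod_{l\in L}s(x_{il})}\;a_{L\cup i},\qquad |L|=m-1,$$
$$e_L(a,\varphi)=\sum_{i\in L}\varphi(x_i)\,\frac{\prod_{l\in L\setminus i}s(x_{li}-\eta)}{\prod_{j\in\bar L}s(x_{ji})}\;a_{L\setminus i},\qquad |L|=m+1.$$
These are the quantum loop algebra generators in the fixed point basis [20], although we do not use this fact. Relation (3.6) says that $f_L(\Psi,1)=0$.

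For any two arrays $a$ and $b$,
$$\sum_{|L|=m-1}\omega_L\,f_L(a,\varphi)f_L(b,1)-\sum_{|L|=m+1}\omega_L\,e_L(a,1)\,e_L(b,\varphi)=\sum_{|L|=m}\omega_L\,\rho_L(\varphi)\,a_Lb_L,\tag{E.1}$$
where
$$\rho_L(\varphi)=\frac{\pi}{s(\eta)}\sum_i{\rm Res}_{t=x_i}\ \varphi(t)\prod_{l\in L}\frac{s(x_l-t-\eta)}{s(x_l-t)}\prod_{j\in\bar L}\frac{s(t-x_j-\eta)}{s(t-x_j)}.$$

To verify this, take $i\ne i'$ outside a set $L_0$ of $m-1$ elements, and let $L_1$ be the complement of $L_0\cup\{i,i'\}$. In both sums on the left, the coefficient of $a_{L_0\cup i}\,b_{L_0\cup i'}$ is
$$\varphi(x_i)\,s(x_{ii'}-\eta)\,s(x_{i'i}-\eta)\prod_{l\in L_0,\,j\in L_1}s(x_{lj})s(x_{lj}-\eta)\prod_{r=i,i'}\ \prod_{l\in L_0}s(x_{lr}-\eta)\prod_{j\in L_1}s(x_{rj}-\eta).$$
So the off-diagonal terms cancel. The diagonal terms of the two sums are the residues at $i\in L$ and at $i\in\bar L$ respectively.

Expanding in $e^{2\pi it}$ at zero and at infinity gives
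$$\rho_L(1)=0,\qquad \rho_L(e^{2\pi it})\propto Y_{k+1}-e^{2\pi i\eta}\,Y_k,$$
with a non-zero coefficient independent of $L$.

Suppose that all $f_L(a,1)$ vanish. Then (E.1) with $\varphi=1$ gives $\sum_L\omega_L\,e_L(a,1)\,e_L(b,1)=0$ for every $b$. At $\eta=0$ the map $b\mapsto e(b,1)$ is, up to rescaling of rows and columns, the $\mathfrak{sl}(2)$ lowering operator on the zero weight space of $(\mathbb C^2)^{\otimes2m}$. That operator is onto, so the map is onto for generic $\eta$. It follows that all $e_L(a,1)$ vanish.

If all $f_L(b,1)$ vanish as well, the left side of (E.1) is zero for every $\varphi$. Taking $\varphi=e^{2\pi it}$ and summing over the fixed colours, we obtain
$$\sum_I\omega_I\,(Y_{k+1}-e^{2\pi i\eta}\,Y_k)\,a_Ib_I=0.$$
With $a$ and $b$ running over the components of $\Psi$, this is (4.4) for the PCF model.

For the GN model take $b_I=1/\omega_I$. Then $f_L(b,1)$ is proportional to the sum of the residues of
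$$\frac{\prod_{l\in L}s(x_l-t-\eta)}{\prod_{j\in\bar L}s(t-x_j)}$$
over a period. This function is periodic and decays as ${\rm Im}\,t\to\pm\infty$, so the sum vanishes. Thus (4.4) holds in the GN model too.
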